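\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{lecc}{List edge-colouring conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{A linear degree bound for list edge-colouring and\\ list total colouring in graphs of low treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph of treewidth $k$ and maximum degree $\Delta\geq 2k+O(k^{0.98})$ has list chromatic index $\Delta$ and list total chromatic number $\Delta+1$; and that the same holds for $k$-degenerate graphs once $\Delta$ exceeds a constant multiple of $k$. The earlier bounds for list colourings were quadratic in $k$. For large $k$ this improves both main theorems of Bruhn, Lang and Stein.
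\end{abstract}

\section{Introduction}

All graphs in this article are finite and simple. Suppose that every edge of a graph $G$ comes with a list of $\ell$ permitted colours. The least $\ell$ that guarantees a proper edge-colouring from the lists is the \emph{list chromatic index} $\ch'(G)$. A \emph{total colouring} colours both vertices and edges, so that adjacent or incident objects differ. It gives rise to the \emph{total chromatic number} $\chi''(G)$ and, when vertices and edges have lists, to the \emph{list total chromatic number} $\ch''(G)$. If $G$ has maximum degree $\Delta$, then
\[
\ch'(G)\geq\chi'(G)\geq\Delta\qquad\text{and}\qquad \ch''(G)\geq\chi''(G)\geq\Delta+1 .
\]
The first of these inequalities is believed never to be strict.

\begin{lecc}
Every graph $G$ satisfies $\ch'(G)=\chi'(G)$.
\end{lecc}

Galvin~\cite{Gal} proved the conjecture for bipartite graphs, and Kahn~\cite{Kahn} proved it asymptotically. Its analogue for total colourings was recently refuted by Noel~\cite{Noel}.

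All four inequalities become equalities if $\Delta$ is large compared with the treewidth $k$. Meeks and Scott~\cite{MS} showed this with a bound exponential in $k$. Bruhn, Lang and Stein~\cite{BLS} proved that $\Delta\geq (k+3)^2/2$ forces $\ch'(G)=\Delta$, and that, for $k\geq3$, already $\Delta\geq 3k-3$ forces $\chi''(G)=\Delta+1$. A quadratic bound for both list parameters also follows from a theorem of Borodin, Kostochka and Woodall~\cite{BKW} on the maximum average degree; see also Woodall~\cite{Woo}. We know of no earlier subquadratic bound for either list parameter.

Without lists, $\Delta\geq 2k$ is enough for $\chi'(G)=\Delta$, by Vizing~\cite{Viz} (see also Zhou, Nakano and Nishizeki~\cite{ZNN}). As pointed out in~\cite{BLS}, the conjecture therefore predicts a linear bound for lists too. We confirm the prediction, with the same leading constant.

\begin{theorem}\label{thm:tw}
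There is a constant $C$ such that every graph $G$ of treewidth $k\geq1$ and maximum degree $\Delta\geq 2k+Ck^{0.98}$ satisfies $\ch'(G)=\Delta$ and $\ch''(G)=\Delta+1$.
\end{theorem}

For large $k$, Theorem~\ref{thm:tw} also improves the bound $3k-3$ for ordinary total colourings. At the price of a much larger constant, we can drop the assumption on the treewidth. A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbours.

\begin{theorem}\label{thm:deg}
Let $G$ be a $k$-degenerate graph, where $k\geq 1$, of maximum degree $\Delta\geq 10^{14}k$. Then $\ch'(G)=\Delta$ and $\ch''(G)=\Delta+1$.
\end{theorem}

A graph of maximum average degree $d$ is $\lfloor d\rfloor$-degenerate, so Theorem~\ref{thm:deg} turns the quadratic bound of~\cite{BKW} into a linear one. Up to the constant, it is a list version of Vizing's result, which holds for $k$-degenerate graphs, and of the bound $4k+3$ of Isobe, Zhou and Nishizeki~\cite{IZN} for total colourings.

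Complete graphs show that a linear bound is necessary in both theorems. We do not, however, reach the threshold that is expected to be the true one. Bruhn, Gellert and Lang~\cite{BGL} conjecture that $\chi'(G)=\Delta$ for treewidth $k$ and $\Delta\geq k+\sqrt k$, and show that this would be essentially sharp. Theorem~\ref{thm:tw} is thus within a factor $2+o(1)$ of the optimum. Even without lists, the best bound we are aware of is $2k-1$, for $k\geq4$~\cite{BGL}.

The proofs in~\cite{BKW,BLS,MS} find a reducible bipartite subgraph. Instead, we colour the graph one star at a time. For Theorem~\ref{thm:tw} each star is coloured at random, by rounding a fractional matching between its edges and their available colours, and the weights of the surviving colours are then scaled up. This scheme comes from online edge-colouring, see Cohen, Peng and Wajc~\cite{CPW} and Blikstad, Svensson, Vintan and Wajc~\cite{BSVW1,BSVW2}, where it uses $(1+o(1))\Delta$ colours and needs $\Delta\gg\log|V(G)|$. We have no spare colour and no bound on $|V(G)|$. To deal with the latter we prove a local lemma for adaptive processes, similar in purpose to that of Pegden~\cite{Peg}. We also borrow random sampling of lists from Assadi, Chen and Khanna~\cite{ACK}, trace exponentials from Ahlswede and Winter~\cite{AW}, and the idea of reserving colours from Molloy and Reed~\cite{MR}.

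Section~\ref{sec:stars} sets up the procedure common to both proofs. Sections~\ref{sec:structure} and~\ref{sec:local} provide two lemmas, from which we derive Theorem~\ref{thm:tw} in Section~\ref{sec:tw}. Theorem~\ref{thm:deg} is proved in Section~\ref{sec:deg}, which needs only Section~\ref{sec:stars}.

\section{Colouring star by star}\label{sec:stars}

Let $V(G)$ be ordered so that every vertex has at most $k$ earlier neighbours. The earlier end of an edge is its \emph{tail} and the later end its \emph{head}. Write $W_u$ for the set of later neighbours of $u$. The \emph{star} of $u$ consists of the edges $uw$ with $w\in W_u$.

We treat two settings at once. In the \emph{edge setting} we put $\ell=\Delta$, and every edge $e$ has a list $L(e)$ of exactly $\ell$ colours. In the \emph{total setting} we put $\ell=\Delta+1$, and the vertices have such lists as well. We shall always have $\ell>2k$.

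The vertices take turns in the given order. When the turn of $u$ begins, the coloured edges are those whose tail precedes $u$. In the total setting we first give $u$ a colour from its list that appears on no earlier neighbour and on no edge with head $u$. At most $2k$ colours are excluded, so this is possible. Let $X_u$ be the set of colours on the edges with head $u$, together with the colour of $u$ if it has one. In both settings
\begin{equation}\label{eq:m}
m_u:=\ell-|X_u|\;\geq\;\max\{|W_u|,\ \ell-k-1\}.
\end{equation}
A colour is \emph{free} at $w$ if it is on no coloured edge at $w$. A colouring of the star of $u$ is \emph{valid} if its colours are distinct and every edge $uw$ receives a colour of $L(uw)\sm X_u$ that is free at $w$. If each star in turn receives a valid colouring, the result is a proper edge-colouring, or total colouring, from the lists. So it suffices to find valid colourings for all stars.

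\section{A structural lemma}\label{sec:structure}

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{bags} $V_t\subseteq V(G)$, for $t\in V(T)$, such that every edge has both ends in some bag and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} is the least $k$ for which all bags can be chosen of size at most $k+1$.

Given an order of $V(G)$, put
\[
K(u)=\{v: v\text{ precedes }u\text{ and }W_v\cap W_u\neq\emptyset\}.
\]
These are the vertices whose stars can block colours at the heads of the star of $u$. The \emph{span} of a non-empty subset of a linearly ordered set is the smallest interval containing it. Families of sets are counted with multiplicity.

\begin{lemma}\label{lem:order}
Let $G$ have treewidth $k$ and maximum degree $\Delta\geq k\geq1$. Then $V(G)$ has an order in which
\begin{enumerate}[\rm (a)]
\item every vertex has at most $k$ earlier neighbours;
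\item $|K(u)|\leq k$ for all $u$, and every vertex lies in at most $k\Delta$ of the sets $K(u)$; and
\item each $K(u)$ can be partitioned into at most two parts, so that every vertex lies in the span of at most $2\Delta^6$ of all these parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a rooted tree-decomposition with bags of size at most $k+1$, and let $t_v$ be the node closest to the root whose bag contains $v$. Write $v\prec u$ if $t_v$ is a proper ancestor of $t_u$, or if $t_v=t_u$ and $v$ comes before $u$ in some fixed enumeration of $V(G)$. In this partial order the predecessors of any vertex form a chain, and adjacent vertices are comparable. Moreover, for every vertex $z$,
\begin{equation}\label{eq:bag}
\text{\em at most $k$ vertices $v\prec z$ have a neighbour $w\succeq z$.}
\end{equation}
Indeed, such a $v$ lies in the bags at $t_v$ and $t_w$, and hence in the bag at $t_z$, which also contains $z$.

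Every linear extension of $\prec$ satisfies (a), by~\eqref{eq:bag}. In every linear extension, $K(u)$ is the set of those $v\prec u$ that share a neighbour $w\succ u$ with $u$. So $|K(u)|\leq k$ by~\eqref{eq:bag}. If $v\in K(u)$, then $u$ is an earlier neighbour of one of the at most $\Delta$ vertices of $W_v$. This proves (b).

For (c), let $\mathcal A(z)$ be the set of those $u\succeq z$ for which $K(u)$ contains a vertex $v\prec z$. By~\eqref{eq:bag} and (b) we have $|\mathcal A(z)|\leq k^2\Delta\leq\Delta^3$. We build the order from \emph{blocks}. As long as possible, pick a $\prec$-minimal vertex $z$ among those not yet placed, and append the block
\[
Q_z=\{z\}\cup\{y: z\preceq y\preceq u\text{ for some }u\in\mathcal A(z)\}
\]
in any order that extends $\prec$. The result is a linear extension of $\prec$, and every block is a union of at most $\Delta^3$ chains.

Partition each non-empty $K(u)$ according to the blocks. Let $v$ be its least element, and let $Q$ be the block of $v$. If the chain from $v$ to $u$ leaves $Q$, then its first vertex $z$ outside $Q$ is the least vertex of a block. As $u\in\mathcal A(z)$, the rest of the chain lies in $Q_z$. Thus $K(u)$ has at most two parts.

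Finally, fix a vertex $y$ in a block $Q$. Only parts of the form $K(u)\cap Q$ can have $y$ in their span, and at most $k\Delta$ of them contain $y$. Any other such part has an element $v$ before $y$ and an element $v'$ after $y$. Let $z$ be the first vertex of the chain from $v$ to $v'$ that comes after $y$. Then $z\in Q$ and $u\in\mathcal A(z)$, and $z$ is $\prec$-minimal among the vertices after $y$. Minimal vertices are pairwise incomparable, so $Q$ contains at most $\Delta^3$ of them. Hence $y$ lies in at most $k\Delta+\Delta^6\leq2\Delta^6$ spans.
\end{proof}

\section{A local lemma for random processes}\label{sec:local}

Consider a process with steps $1,\ldots,n$. In each step one of finitely many outcomes is drawn, from a distribution that may depend in any way on all earlier outcomes. A \emph{run} is a sequence of outcomes of positive probability. A \emph{potential on} a set $S$ of steps is a non-negative supermartingale $\Phi_0,\ldots,\Phi_n$ such that $\Phi_0$ is a constant and $\Phi_i=\Phi_{i-1}$ for all $i\notin S$.

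We want to keep many potentials small. A union bound is not available, as their number is unbounded. Nor does the usual local lemma apply, as every step may depend on the whole past.

\begin{lemma}\label{lem:local}
Let $k,H\geq 1$ be integers. Let $\mathcal P$ be a family of non-empty sets of at most $k$ steps each, such that every step lies in the span of at most $H$ members. For all $P\in\mathcal P$ and $S\subseteq P$, let $\Phi^{P,S}$ be a potential on $S$ with $\Phi^{P,S}_0\leq 1/(12kH^2)$. Then there is a run in which every $P\in\mathcal P$ is \emph{safe}, meaning that $P$ has a partition into at most two sets $S$ with $\Phi^{P,S}_n<1$.
\end{lemma}

\begin{proof}
Put $\beta=1/(kH)$. Whether $P$ is safe is decided once the steps of $P$ are over. We prove the following for $h=0,\ldots,H$; the case $h=H$ gives the lemma.
\begin{quote}\em
Let $I$ be an interval of steps, and let $\mathcal Q\subseteq\mathcal P$ consist of subsets of $I$, with every step in the span of at most $h$ of them. For any run of the steps before $I$ there is a distribution on its continuations through $I$ under which all members of $\mathcal Q$ are safe, and under which every potential $\Phi$, on any set $S$, satisfies
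\begin{equation}\label{eq:pot}
\E\,\Phi_{\max I}\leq(1+\beta)^{h|S\cap I|}\,\Phi_{\min I-1}.
\end{equation}
\end{quote}
For $h=0$ the family $\mathcal Q$ is empty, and the original process will do.

Let $h\geq1$. We cut $I$ from left to right into intervals $I_1,I_2,\ldots$ as follows. Let $i$ be the first step not yet covered. If $i$ lies in the span of no member of $\mathcal Q$, the next interval is $\{i\}$. Otherwise it reaches from $i$ to the furthest end of a span that contains $i$. A span that begins in $I_j$ and enters $I_{j+1}$ must end in $I_{j+1}$. So every member of $\mathcal Q$ meets at most two of the intervals.

Call a member that meets $I_j$ \emph{outer} for $I_j$ if its span contains an end of $I_j$, and \emph{inner} otherwise. There are at most $2h$ outer members. The inner members are subsets of $I_j$. Every step lies in the span of at most $h-1$ of them, since $I_j$ is either covered by the span of an outer member or meets no span at all.

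Given a run of the steps before $I_j$, apply the induction hypothesis to $I_j$ and its inner members. Let $P$ be outer. The potential $\Phi^{P,P\cap I_j}$ still has its initial value when $I_j$ begins. By~\eqref{eq:pot} and Markov's inequality, it is at least $1$ after $I_j$ with probability at most $(1+\beta)^{Hk}/(12kH^2)\leq e\beta/(12H)$. So with probability at least $1-\beta/2$ this happens for no outer member. We condition on that event.

The conditioning multiplies the expectation of a non-negative variable by at most $1+\beta$. Thus a potential on $S$ grows over $I_j$, in expectation, by a factor of at most $(1+\beta)^{(h-1)|S\cap I_j|+1}$, and does not change at all if $S\cap I_j=\emptyset$. In either case the factor is at most $(1+\beta)^{h|S\cap I_j|}$.

Use these distributions for $I_1,I_2,\ldots$ one after the other. Then~\eqref{eq:pot} holds for $I$. A member of $\mathcal Q$ that is inner for some interval is safe by induction. Any other member is safe by virtue of its intersections with the at most two intervals that it meets.
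\end{proof}

\section{Graphs of low treewidth}\label{sec:tw}

In this section we prove Theorem~\ref{thm:tw}. Order $V(G)$ as in Lemma~\ref{lem:order}, and work in either setting of Section~\ref{sec:stars}. By choosing $C$ large we may assume that $\ell$ is as large as our estimates require. Put
\[
\gamma=\ell^{-0.02}\qquad\text{and}\qquad\mu=\ell/2 .
\]
We have $\ell\geq2k+2+10\gamma\ell$. This is clear if $k\leq\ell/4$, and otherwise it follows from $2+10\gamma\ell\leq42k^{0.98}$. Consequently
\begin{equation}\label{eq:room}
\mu-k\geq\gamma\ell\qquad\text{and}\qquad \ell-k-1\geq(1+10\gamma)\mu .
\end{equation}

Let $w$ be a vertex whose turn has not yet come, and let $i\leq k$ be the current number of coloured edges at $w$. The \emph{weight} of a colour $c$ at $w$ is
\[
z(w,c)=\begin{cases}1/(\mu-i)&\text{if $c$ is free at $w$,}\\ 0&\text{otherwise.}\end{cases}
\]
All weights start at $1/\mu$ and never exceed $1/(\gamma\ell)$. For a function $f$ on pairs $(w,c)$ and a set $R$ of pairs, $f(R)$ denotes the sum of $f$ over $R$.

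We next describe the possible obstacles to colouring a star. Let $\Gamma_u$ be the union of the lists on the star of $u$, so that $|\Gamma_u|\leq\ell^2$. For $\emptyset\neq A\subseteq W_u$ and $Y\subseteq\Gamma_u$ we write
\[
a=|A|,\qquad r=\min_{w\in A}|L(uw)\sm Y|,\qquad R=\{(w,c):w\in A,\ c\in L(uw)\sm Y\}.
\]
We call $(A,Y)$ a \emph{cut at $u$}, of \emph{rank} $r$, if
\begin{equation}\label{eq:cut}
|Y|\leq\ell\qquad\text{and}\qquad a+r>\max\{|W_u|,\ \ell-k-1\}.
\end{equation}
In particular $r\geq1$. A cut is \emph{thin} if $r\leq\ell^{0.7}$. For every thin cut we fix a set $R^\circ\subseteq R$ that has exactly $r$ pairs for each $w\in A$. None of this depends on the colouring. Finally, $u$ is \emph{good} if, at the start of its turn,
\begin{equation}\label{eq:good}
z(R)\geq(1-\gamma)\,ar/\mu\qquad\text{for every cut at $u$.}
\end{equation}

\begin{claim}\label{cl:count}
There are at most $\ell^{5r}$ cuts of rank $r$ at $u$.
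\end{claim}

\begin{proof}
By~\eqref{eq:cut}, $A$ misses fewer than $r$ vertices of $W_u$, which leaves at most $(\ell+1)^{r-1}$ choices for $A$. Pick $w\in A$ with $|L(uw)\sm Y|=r$. As $|Y|\leq\ell$, we also have $|Y\sm L(uw)|\leq r$. The vertex $w$ and these two differences determine $Y$. So there are at most $(\ell+1)^{r-1}\cdot\ell\cdot\ell^r\cdot(\ell^2+1)^r\leq\ell^{5r}$ cuts.
\end{proof}

The next proof uses Chernoff's bounds in the following form. If $Z$ is a sum of independent random variables with values in $[0,M]$, then $\Pr[Z<(1-\gamma)\E Z]\leq\exp(-\gamma^2\,\E Z/(2M))$, and $\Pr[Z>2t]\leq\exp(-t/(3M))$ for $t\geq\E Z$.

\begin{claim}\label{cl:star}
If $u$ is good, then its star has a random valid colouring $\phi$ such that
\begin{enumerate}[\rm (a)]
\item $\Pr[\phi(uw)=c]\leq z(w,c)$ for all $w\in W_u$ and all colours $c$; and
\item for every $u'$ with $u\in K(u')$ and every thin cut at $u'$, of rank $r$ say, at most $2\ell^{0.1}r$ of the pairs $(w,\phi(uw))$ lie in $R^\circ$.
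\end{enumerate}
\end{claim}

\begin{proof}
Keep each pair $(w,c)$ with $w\in W_u$ and $c\in L(uw)$ independently with probability $\ell^{-0.9}$. Put $z^*(w,c)=(1-\gamma)\ell^{0.9}z(w,c)$ for the kept pairs, and $z^*(w,c)=0$ for all others. Then $z^*\leq\ell^{-0.08}$.

We look for a fractional matching $x\leq z^*$ between $W_u$ and $\Gamma_u\sm X_u$ that has total value $1$ at every $w\in W_u$. By the max-flow min-cut theorem, $x$ exists provided that
\begin{equation}\label{eq:flow}
z^*(R)\geq a-|Y_0|
\end{equation}
whenever $A\subseteq W_u$ and $Y_0\subseteq\Gamma_u\sm X_u$ satisfy $|Y_0|<a$. Here $R$ and $r$ refer to $A$ and $Y=Y_0\cup(X_u\cap\Gamma_u)$.

Fix such $A$ and $Y_0$, and write $m=m_u$. We have $a\leq m$ by~\eqref{eq:m}, hence $|Y|<\ell$. Also $r\geq\ell-|Y|\geq m-|Y_0|>m-a$. So $(A,Y)$ is a cut, again by~\eqref{eq:m}. Put $r'=\min\{r,m\}$. From $(m-a)(m-r')\geq0$ and~\eqref{eq:room} we obtain
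\[
a-|Y_0|\leq a+r'-m\leq\frac{ar'}{m}\leq(1-\gamma)^3\,\frac{ar}{\mu}.
\]
As $u$ is good, $\E z^*(R)\geq(1-\gamma)^2ar/\mu$. Therefore~\eqref{eq:flow} holds unless $z^*(R)<(1-\gamma)\E z^*(R)$. Let $s=\min\{a,r\}$. Since $\max\{a,r\}>\mu/2$, we have $\E z^*(R)\geq s/4$, and so~\eqref{eq:flow} fails with probability at most $\exp(-\ell^{0.04}s/8)$. There are at most $\ell^s(\ell^2+1)^s\leq\ell^{5s}$ choices of $(A,Y_0)$ with $a=s$, and by Claim~\ref{cl:count} at most $\ell^{5s}$ with $r=s$.

Now consider a thin cut of rank $r$ as in (b). As $|R^\circ|\leq\ell r$, the probability that more than $2\ell^{0.1}r$ pairs of $R^\circ$ are kept is at most $\exp(-\ell^{0.1}r/3)$. By Lemma~\ref{lem:order}, there are at most $\ell^2$ vertices $u'$ to consider.

Altogether, the probability of a failure of either kind is at most
\[
\sum_{s\geq1}2\ell^{5s}e^{-\ell^{0.04}s/8}+\ell^2\sum_{r\geq1}\ell^{5r}e^{-\ell^{0.1}r/3}\leq\gamma .
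\]
Condition on there being no failure, and choose $x$. The matching polytope of a bipartite graph is integral, so there is a random matching that covers $W_u$ and contains each pair $(w,c)$ with probability $x(w,c)$. Let $\phi$ be the corresponding colouring. It uses only kept pairs of positive weight, and no colour of $X_u$. Hence it is valid and satisfies (b). Finally, $\Pr[\phi(uw)=c]$ is at most the conditional expectation of $z^*(w,c)$, which is at most $\E z^*(w,c)/(1-\gamma)\leq z(w,c)$.
\end{proof}

We can now define our process, which has one step for each vertex. As long as the current vertex is good, its star is coloured as in Claim~\ref{cl:star}. At the first vertex that is not good the process \emph{halts}, and neither this step nor any later one does anything. Our task is to find a run that never halts.

Suppose that the star of $v$ is being coloured. For $w\in W_v$, let $i$ be the number of edges at $w$ that were coloured before, and put
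\[
D_v(w,c)=\frac{\Pr[\phi(vw)=c]-\one[\phi(vw)=c]}{\mu-i-1},
\]
where the probability is conditional on the earlier steps. Put $D_v(w,c)=0$ if $w\notin W_v$ or if the process has halted. Then $D_v$ has conditional mean zero. The denominator is at least $\gamma\ell$, since $i<k$.

If $c$ was free at $w\in W_v$, then by Claim~\ref{cl:star}(a) its new weight is
\[
\frac{1-\one[\phi(vw)=c]}{\mu-i-1}=\frac{1-\Pr[\phi(vw)=c]}{\mu-i-1}+D_v(w,c)\geq\frac1{\mu-i}+D_v(w,c).
\]
If $c$ was not free, its weight stays $0$ and $D_v(w,c)=0$. So, if the process has not halted before $u$, then at the start of the turn of $u$
\begin{equation}\label{eq:drift}
z(w,c)\geq\frac1\mu+\sum_{v\in K(u)}D_v(w,c)\qquad\text{for all $w\in W_u$ and all $c$.}
\end{equation}

We control the sum in~\eqref{eq:drift} by \emph{tests}. A test at $u$ consists of a threshold $\theta$ and of symmetric matrices $\Xi_v$, for $v\in K(u)$, of a common order. Each $\Xi_v$ is known after step $v$, has conditional mean zero and has operator norm at most $1$. We use two kinds.

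First, every thin cut at $u$, of rank $r$ say, has a test of order $1$, with
\[
\Xi_v=-\frac{\gamma\ell^{0.9}}{2r}\,D_v(R^\circ)\qquad\text{and}\qquad\theta=\ell^{0.86}/16 .
\]
By Claim~\ref{cl:star}(b), $D_v(R^\circ)$ is the difference of two numbers in $[0,2\ell^{0.1}r/(\gamma\ell)]$. Thus $|\Xi_v|\leq1$.

Second, there is one test for all other cuts at $u$. Let $M_v$ be the $W_u\times\Gamma_u$ matrix with entries $\gamma\ell D_v(w,c)$ for $c\in L(uw)$, and $0$ elsewhere. It is the difference of two non-negative matrices whose row and column sums are at most $1$, so its norm is at most $2$. Append to $M_v$ the column of its row sums, divided by $\sqrt\ell$. This column has length at most $1$, so the resulting matrix $N_v$ has norm at most $3$. The test has order at most $2\ell^2$ and is given by
\[
\Xi_v=\frac13\begin{pmatrix}0&N_v\\ N_v^{\mathsf T}&0\end{pmatrix}\qquad\text{and}\qquad\theta=\ell^{0.6}.
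\]

\begin{claim}\label{cl:tests}
There is a run in which, for every $u$ and every test at $u$, the largest eigenvalue of $\sum_{v\in K(u)}\Xi_v$ is at most $4\theta$.
\end{claim}

\begin{proof}
Fix a test at $u$ and a set $S\subseteq K(u)$, and put $\lambda=\theta/(2\ell)\leq1$. At any time, let $\Sigma$ be the sum of the $\Xi_v$ over the completed steps $v\in S$, and let $j$ be the number of steps of $S$ still to come. Consider
\begin{equation}\label{eq:trace}
e^{\lambda^2j-\lambda\theta}\,\tr e^{\lambda\Sigma}.
\end{equation}
As $e^t\leq1+t+t^2$ for $|t|\leq1$, the conditional expectation of $e^{\lambda\Xi_v}$ has all its eigenvalues at most $1+\lambda^2\leq e^{\lambda^2}$. The Golden--Thompson inequality states that $\tr e^{B+B'}\leq\tr(e^Be^{B'})$ for symmetric matrices $B,B'$. Together these show that~\eqref{eq:trace} is a potential on $S$. Since $|S|\leq\ell$, its initial value is at most $\exp(-\theta^2/(4\ell))$ times the order of the test. If its final value is less than $1$, then all eigenvalues of $\sum_{v\in S}\Xi_v$ are less than $\theta$.

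Let $\mathcal P$ be the family of parts from Lemma~\ref{lem:order}(c), and put $H=2\Delta^6$. For a part $P$ of $K(u)$ and $S\subseteq P$, let $\Phi^{P,S}$ be the sum of~\eqref{eq:trace} over all tests at $u$. By Claim~\ref{cl:count},
\[
\Phi^{P,S}_0\leq\ell^{5\ell^{0.7}+1}e^{-\ell^{0.72}/1024}+2\ell^2e^{-\ell^{0.2}/4}\leq\frac1{12kH^2}.
\]
In the run given by Lemma~\ref{lem:local}, every $K(u)$ is partitioned into at most four sets whose potentials end below $1$. The claim follows because the largest eigenvalue is subadditive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Take the run of Claim~\ref{cl:tests}, and let $u$ be a vertex before which it has not halted. We show that $u$ is good. By induction, all stars then receive valid colourings. Put $D=\sum_{v\in K(u)}D_v$, and let $(A,Y)$ be a cut at $u$. By~\eqref{eq:room} and~\eqref{eq:cut},
\begin{equation}\label{eq:a}
a>(1+10\gamma)\mu-r .
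\end{equation}

Suppose first that $r\geq\mu$. If $i$ edges at $w\in A$ are coloured, then $w$ contributes at least $(r-i)/(\mu-i)\geq r/\mu$ to $z(R)$. This gives~\eqref{eq:good}.

Next, suppose that the cut is thin. Then $a\geq\mu/2$ by~\eqref{eq:a}, and the test of the cut yields
\[
-D(R^\circ)\leq\frac{\ell^{0.86}}4\cdot\frac{2r}{\gamma\ell^{0.9}}=\frac{\gamma r}2\leq\frac{\gamma ar}\mu .
\]
As $|R^\circ|=ar$ and $z(R)\geq z(R^\circ)$, inequality~\eqref{eq:good} follows from~\eqref{eq:drift}.

Finally, suppose that $\ell^{0.7}<r<\mu$. Then $a\geq\gamma\ell$ by~\eqref{eq:a}. The second kind of test shows that $N=\sum_{v\in K(u)}N_v$ has norm at most $12\ell^{0.6}$. Let $y$ be the vector with entries $-1$ on $Y$, entries $0$ on $\Gamma_u\sm Y$, and last entry $\sqrt\ell$. Then $\gamma\ell D(R)=\one_A^{\mathsf T}Ny$, where $\one_A$ is the indicator vector of $A$, and $y$ has length at most $\sqrt{2\ell}$. Hence
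\[
|D(R)|\leq\frac{12\ell^{0.6}\sqrt{2a\ell}}{\gamma\ell}\leq\frac{17\ell^{0.6}a}{\gamma^{3/2}\ell}=17\ell^{0.63}\,\frac a\ell\leq\frac{\gamma ar}\mu .
\]
As $|R|\geq ar$, once more~\eqref{eq:good} follows from~\eqref{eq:drift}.
\end{proof}

The leading constant $2$ is the limit of this argument. The weights are defined only if $k<\mu$, while a star with just $\ell-k$ usable colours per edge needs $\mu\leq\ell-k$. In the $k$th power of a long path, where $\Delta=2k$, almost every vertex imposes both constraints. The loss arises because we allow the sets $X_u$ to be arbitrary. To get below $2k$ by this method, one would have to control them as well.

\section{Degenerate graphs}\label{sec:deg}

For degenerate graphs we have no substitute for Lemma~\ref{lem:order}. Instead we reserve, in advance, a bounded number of colours for each edge, so that any later choices leave Hall's condition intact.

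Let $G$ be as in Theorem~\ref{thm:deg}, ordered so that every vertex has at most $k$ earlier neighbours, and work in either setting of Section~\ref{sec:stars}. Put $h=4000$ and $b=(h+1)k$. Call $u$ \emph{busy} if $|W_u|\geq\ell/2$.

\begin{lemma}\label{lem:reserve}
There are sets $S(e)\subseteq L(e)$, for $e\in E(G)$, each of size at most $h$, such that
\begin{enumerate}[\rm (a)]
\item distinct edges with the same head have disjoint sets; and
\item if $u$ is busy, $1\leq r\leq b$, and $Y$ is a set of $\ell-r$ colours, then at least $r$ edges $e$ of the star of $u$ satisfy $S(e)\not\subseteq Y$.
\end{enumerate}
\end{lemma}

We use the following form of the Lov\'asz local lemma. Let each of finitely many bad events $B$ be determined by a set of $|B|$ variables out of a family of independent random variables. Call $2^{|B|}\Pr[B]$ the \emph{cost} of $B$. If the bad events involving any one variable have total cost at most $1/2$, then with positive probability no bad event occurs. This follows from the general local lemma~\cite[Lemma~5.1.1]{AS} by taking the costs as the numbers $x_B$.

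\begin{proof}[Proof of Lemma~\ref{lem:reserve}]
Let $u$ be busy, and put $n=|W_u|$. A colour is \emph{popular} for $u$ if it lies in at least $n/100$ lists of the star of $u$. Give $u$ a set of $\ell$ \emph{tokens}, and label as many as possible with distinct popular colours. The remaining $s$ tokens are \emph{blank}. Every list $L(e)$ of the star contains at least $s$ unpopular colours; fix a set $L'(e)$ of $s$ such colours.

Every token throws three \emph{darts}, and all darts are independent. A dart lands on a pair $(e,c)$, where $e$ is in the star and $c\in L(e)$. If its token is labelled $c$, the dart picks a uniformly random edge $e$ of the star with $c\in L(e)$. If its token is blank, the dart picks a uniformly random edge $e$ of the star and a uniformly random $c\in L'(e)$.

A given dart lands on a given edge with probability at most $100/n\leq200/\ell$, so an edge receives at most $600$ darts in expectation. The expected number of darts on a given pair $(e,c)$ is at most $600/\ell$, and at most $3/n$ if $c$ is unpopular. There are four types of bad events. For each type we bound the total cost of the events that involve one fixed dart.
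\begin{enumerate}[(1)]
\item Two given darts land on distinct edges with the same head, and on the same colour. The total cost is at most $4\cdot k\cdot600/\ell<1/8$.
\item Two given darts of blank tokens of the same vertex land on the same colour. The total cost is at most $4\cdot(n/100)\cdot(3/n)<1/8$.
\item A given set of $h+1$ darts lands on a single edge. The total cost is at most $2^{h+1}600^h/h!\leq2(1200e/h)^h<1/8$.
\item The darts of $j+1$ given tokens of the same vertex land on at most $j$ edges, where $1\leq j<b$. The total cost is at most
\[
\sum_{1\leq j<b}\binom{\ell}{j}^2\Big(\frac{400j}{\ell}\Big)^{3j+3}\leq\sum_{j\geq1}\Big(\frac{400^3e^2b}{\ell}\Big)^j\leq\sum_{j\geq1}50^{-j}<\frac18 .
\]
\end{enumerate}
So there is an outcome without bad events. Let $S(e)$ be the set of colours of the darts on $e$. By (3) and (1), these sets have size at most $h$ and satisfy (a). By (2) and the choice of the labels, different tokens of $u$ never hit the same colour. Thus, in the situation of (b), there are $r$ tokens of $u$ none of whose darts has a colour in $Y$. By (4), their darts land on at least $r$ edges.
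\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Take sets $S(e)$ as in Lemma~\ref{lem:reserve}. At the turn of $u$, call a colour \emph{admissible} for an edge $e=uw$ of its star if it lies in $L(e)\sm X_u$, is free at $w$, and lies in $S(e')$ for no other edge $e'$ with head $w$. We only ever use admissible colours. Then all colours of $S(e)\sm X_u$ are admissible for $e$, by Lemma~\ref{lem:reserve}(a), and at most $b$ colours of $L(e)\sm X_u$ are inadmissible.

Suppose that the edges of the star of $u$ cannot be given distinct admissible colours. By Hall's theorem the star contains a set $A$ of edges such that the set $Y_0$ of colours admissible for some edge of $A$ satisfies $|Y_0|<|A|$. Put $Y=X_u\cup Y_0$ and $r=\ell-|Y|=m_u-|Y_0|$. By~\eqref{eq:m},
\begin{equation}\label{eq:last}
r>|W_u|-|A|\geq0 .
\end{equation}
For $e\in A$, the set $L(e)\sm Y$ has at least $r$ elements, all of them inadmissible and outside $X_u$. So $r\leq b$. It follows that $|W_u|\geq|A|>m_u-r\geq\ell-k-1-b\geq\ell/2$, and thus $u$ is busy.

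By Lemma~\ref{lem:reserve}(b), at least $r$ edges $e$ of the star satisfy $S(e)\not\subseteq Y$. None of them lies in $A$, which contradicts~\eqref{eq:last}. Hence every star receives a valid colouring.
\end{proof}

\end{document}
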